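\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Aug}{\mathrm{Aug}_u}
\newcommand{\wAug}{\widetilde{\mathrm{Aug}}_u}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}

\title{Clusters and Fillings for Adequate Legendrian Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

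\begin{abstract}
Every $+$adequate link has a max-tb front whose crossings are all switches of one normal ruling. We decide exactly when the ungraded augmentation variety of such a front is a cluster variety. The answer is an orientability condition, which holds for alternating and for positive diagrams and fails for a cable of the left-handed trefoil. When the cluster structure has finite type, we show that every decomposable exact Lagrangian filling, orientable or not, induces a cluster chart. For Ng's fronts of alternating links all cluster charts arise in this way, and their number is a product of Catalan numbers. This extends the main theorems of Capovilla-Searle, Hughes and Weng on $2$-bridge links.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article determines which Legendrian links in a large family have a cluster structure on their ungraded augmentation variety $\Aug(\La)$. Such structures are a principal tool for distinguishing exact Lagrangian fillings. In the graded setting they are known for closures of positive braids \cite{GSW,CGGLSS} and, on the sheaf side, for links of certain plabic graphs \cite{CW}. Some hypothesis is needed, since augmentation varieties can be disconnected \cite{CP}.

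The ungraded setting, which allows non-orientable fillings, was opened by Capovilla-Searle, Hughes and Weng \cite{CHW}. For certain max-tb $2$-bridge links $\La[n_1,\dots,n_k]$, they prove that $\Aug$ is a product of cluster varieties of type $A$. They also show that the fillings built from admissible pinching sequences induce exactly the cluster charts, and they ask which other links behave in this way \cite[Question 1.5]{CHW}. We extend their results from $2$-bridge links to all alternating links, and from admissible pinching sequences to all decomposable fillings. We settle the existence of a cluster structure for the still larger family of adequate fronts.

\subsection{Main results}
Smooth every crossing of a front horizontally. The front is \emph{adequate} if each resulting circle has exactly two cusps and each crossing joins two different circles. We call the circles \emph{eyes}; any two are either nested or side by side. K\'alm\'an \cite{Ka} proved that every $+$adequate link diagram is isotopic to an adequate front, and that these fronts maximize tb. For a reduced alternating diagram, Ng \cite{Ng05} had constructed an adequate front without nested eyes.

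The set of all crossings joining two given eyes is a \emph{class}. Two classes are \emph{interlaced} if they share an eye and contain crossings $e,e'$ and $f,f'$, respectively, that occur around this eye in the cyclic order $e,f,e',f'$. This defines the \emph{interlacing graph} $\Gamma$ on the set of classes. A \emph{direction} of a class is an orientation of its two eyes such that, at each crossing of the class, both strands point left or both point right. Every class has two directions. The front is \emph{coherent} if the classes can be directed so that interlaced classes always agree on their common eye.

Throughout, $\F$ is an algebraically closed field of characteristic $2$, and each right cusp carries a base point.

\begin{thm}[Proposition \ref{prop:variety}, Theorems \ref{thm:coherent} and \ref{thm:incoherent}]\label{thm:main}
Let $\La$ have an adequate front with $N$ crossings. Then $\Aug(\La)$ is the complement of a hypersurface in $\F^N$. It is a cluster variety if and only if the front is coherent. In that case $\F[\Aug(\La)]$ is both the cluster algebra and the upper cluster algebra of an explicit really full-rank seed. The mutable part of its quiver is that of a double Bott--Samelson cell with Dynkin diagram $\Gamma$.
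\end{thm}

By planarity, interlaced classes lie on opposite sides of their common eye, so a front without nested eyes is coherent. A positive diagram is also coherent, because its eyes are its oriented Seifert circles. Hence \emph{every alternating link and every positive link has a max-tb representative whose ungraded augmentation variety is a cluster variety}. Rainbow closures of positive braids, treated in \cite{GSW}, are a special case. In contrast, the $(2,-5)$-cable of the left-handed trefoil has a fillable max-tb representative whose variety is smooth and irreducible but carries no cluster structure at all (Example \ref{ex:cable}).

\begin{thm}[Theorem \ref{thm:fillings} and Proposition \ref{prop:initial}]\label{thm:main2}
Let $\La$ have an adequate front with $N$ crossings and $V$ eyes. Every decomposable filling of $\La$ has Euler characteristic $V-N$ and induces an open torus in $\Aug(\La)$. If the front is coherent, one of these tori is the initial cluster chart. If moreover the cluster structure has finite type, all of them are cluster charts. The last conclusion also holds for the links $\La[n_1,\dots,n_k]$ of \cite{CHW}.
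\end{thm}

For positive knot diagrams of finite type, such as those of the $(2,2k+1)$, $(3,4)$ and $(3,5)$ torus knots, we reach the same conclusion for all orientable exact fillings, decomposable or not. Write $C_n=\frac1{n+1}\binom{2n}{n}$.

\begin{thm}[Theorem \ref{thm:alternating}]\label{thm:main3}
Let $\La$ have an adequate front without nested eyes, with classes of sizes $m_1,\dots,m_r$. Then $\Aug(\La)$ has cluster type $A_{m_1-1}\times\dots\times A_{m_r-1}$, and the tori induced by decomposable fillings are exactly its $C_{m_1}\cdots C_{m_r}$ cluster charts. In particular, $\La$ has at least this many Hamiltonian isotopy classes of exact fillings.
\end{thm}

For an alternating link, the $m_i$ are the edge multiplicities of a checkerboard graph. For the $2$-bridge link $[n_1,\dots,n_k]$ with $k\ge2$, this graph is a path on $k$ vertices, joined to one more vertex by $n_1-1,n_2-2,\dots,n_{k-1}-2,n_k-1$ edges. We thus recover the cluster type and the count of \cite{CHW}, although on a different front of the same link.

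Our computation of $\Aug(\La)$ is a matrix form of the normal forms of Henry and Rutherford \cite{HR}, which were related to cluster variables of braid varieties in \cite{ACHLLW}. Locating cluster variables through the boundary divisors of one torus follows \cite{GLSS}. The obstruction in Theorem \ref{thm:main} uses the $K_2$ class of Fock and Goncharov \cite{FG09}. Theorem \ref{thm:main2} rests on a classification of open tori in finite type. Its proof adapts two ideas from the theory of theta functions: global monomials \cite{GHKK} and valuative independence \cite{CMMM}. The fillability of positive and $+$adequate knots is due to \cite{HS,CCPRSY}.

\subsection{Further questions}
We do not prove that fillings with the same chart are Hamiltonian isotopic, so the classification conjectured in \cite{CHW} remains open. We also do not treat non-orientable fillings that are not decomposable. In infinite type we realize only the initial chart, whereas Casals and Gao \cite{CG} realize all charts for rainbow closures of positive braids.

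\begin{question}
Is every cluster chart of a coherent front induced by a filling?
\end{question}

Ng's conjecture \cite[Conjecture 3.14]{Ng03} suggests that Theorem \ref{thm:main} should not depend on the choice of max-tb representative.

\begin{question}
Is coherence an invariant of the smooth link? In the incoherent case, is $\F[\Aug(\La)]$ governed by mutations like those of Dupont and Palesi \cite{DP} for non-orientable surfaces?
\end{question}

\section{Background on Legendrian Links}

This section fixes our conventions for the dg-algebra and its augmentations, and lists the properties of cobordism maps that we use.

\subsection{The Legendrian dg-algebra}\label{sub:dga}
The crossings and cusps of a front are assumed to have distinct $x$-coordinates. A \emph{slice} is a vertical line avoiding them, and we number the strands on a slice from the top. The dg-algebra $\SA(\La)$ of Ng's resolution is the noncommutative algebra with a generator $a_e$ for each crossing $e$ and generators $b_v,t_v^{\pm1}$ for each right cusp $v$.

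For a slice $x$, let $d(x)$ be the strictly upper triangular matrix whose $(i,j)$ entry counts the partial disks to the left of $x$ that have only negative corners and end on the segment between strands $i$ and $j$. Its superdiagonal entries are cycles. Let $P(z)$ be the identity matrix with the block $\left(\begin{smallmatrix}0&1\\1&z\end{smallmatrix}\right)$ in rows and columns $k,k+1$. The description of disks in \cite{Ng03} (see also \cite{Si}) gives the following rules for the matrices $d$ and $d'$ before and after a singularity on strands $k,k+1$.
\begin{itemize}
\item At a left cusp, two rows and columns are inserted. Their only nonzero entry is $d'_{k,k+1}=1$.
\item At a crossing $e$, we have $\partial a_e=d_{k,k+1}$. We obtain $d'$ by erasing this entry and applying $d\mapsto P(a_e)\,d\,P(a_e)^{-1}$.
\item At a right cusp $v$, we have $\partial b_v=t_v+d_{k,k+1}$ and, for $i,j\notin\{k,k+1\}$,
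\[
d'_{ij}=d_{ij}+(d_{i,k+1}+d_{ik}b_v)\,t_v^{-1}(d_{kj}+b_vd_{k+1,j}).
\]
\end{itemize}

\subsection{Ungraded augmentations}
Let $\wAug(\La)$ be the variety of algebra maps $\e\colon\SA(\La)\to\F$ with $\e\partial=0$. Two of them are \emph{homotopic} if $\e_1+\e_2=h\partial$ for a linear map $h$ satisfying $h(\alpha\beta)=h(\alpha)\e_2(\beta)+\e_1(\alpha)h(\beta)$. As in \cite{CHW}, $h$ may be nonzero on base points, and $\Aug(\La)$ is the quotient by this equivalence relation. We write $\pi\colon\wAug(\La)\to\Aug(\La)$ for the quotient map. An additional base point multiplies both spaces by $\F^\times$.

\subsection{Exact Lagrangian fillings}
Let $L$ be an exact filling of $\La$, possibly non-orientable, and let $\mathfrak t$ be the set of base points. The torus $T_L=\mathrm{Hom}(H_1(L,\La\setminus\mathfrak t),\F^\times)$ has dimension $|\mathfrak t|-\chi(L)$. The filling induces a morphism $\e_L\colon T_L\to\wAug(\La)$. Its \emph{chart} $C(L)=\pi\e_L(T_L)$ is a Hamiltonian isotopy invariant \cite{EHK}, \cite[Theorem 2.14]{CHW}.

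A filling is \emph{decomposable} if it arises by turning $\La$ into a standard unlink through Legendrian isotopies and pinch moves, and then filling the unlink by disks. In that case $\e_L$ is computed from the following facts; see \cite{Che}, \cite[\S6]{EHK}, \cite[\S4]{CN}, and \cite[\S2.3]{CHW} for the unoriented case.
\begin{enumerate}
\item[(F1)] Triple point moves and moves of base points induce dg-algebra isomorphisms. A Reidemeister II move in the Lagrangian projection identifies the larger algebra with a stabilization of the smaller one, and so multiplies $\wAug$ by $\F$. The induced maps are the zero section and the projection.
\item[(F2)] A pinch at a contractible and proper chord $a$ creates two base points labeled by one new variable. The induced map sends $a$ to this variable and changes every other chord by an expression in shorter chords. It therefore identifies the new variety $\wAug$ with the locus $\{a\ne0\}$ of the old one.
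\item[(F3)] For the final unlink with $m$ components, $\wAug=T_L\times\F^m$. The disks induce the zero section.
\end{enumerate}
A contractible chord $a$ can always be made proper by a dip in each of its two positive quadrants, as in the proof of \cite[Lemma 5.5]{CHW}. After the dips, the only disks with a positive corner at $a$ are two bigons. The isomorphisms of the dips fix $a$, because it is the shortest chord.

These isomorphisms are local in the following sense. If the moves take place to the right of a slice of Ng's resolution, then they fix the generators on its left. Indeed, the strands on the slice have the same order in $y$ as in $z$. By Stokes' theorem, no disk whose only positive corner is on the left can cross the slice. So the differential of a generator on the left never involves a chord taking part in a move, and the formulas for the moves, with each pinch performed between dips, leave it unchanged.

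\begin{defn}
A morphism $Y\to Y'$ is \emph{stably open} if it is the composite of the zero section, an open embedding $Y\times\F^i\to Y'\times\F^j$, and the projection. It is a \emph{stable isomorphism} if the embedding is an isomorphism.
\end{defn}

Both notions are closed under composition. In particular, $\e_L$ is stably open when $L$ is decomposable.

\section{The Ungraded Augmentation Variety of an Adequate Front}

In this section we put the matrices $d(x)$ into normal form and deduce a description of $\Aug(\La)$. We then compute the zeros and poles of the parameters in the normal form.

Fix an adequate front with $V$ eyes, and number its crossings $1,\dots,N$ from left to right. We identify each eye $v$ with its right cusp and write $v^+$ and $v^-$ for its upper and lower strands. For a crossing $e$ on $v$, set $\sigma_v(e)=1$ if $e$ is outside $v$ and $\sigma_v(e)=-1$ if it is inside. Let $e^-$ and $e^+$ be the previous and next crossings in the class of $e$. We call $e$ \emph{mutable} if $e^+$ exists and \emph{frozen} otherwise.

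\subsection{Normal forms}
We work in the commutative field $\F(a,b)$, and at each right cusp we substitute $t_v=d_{k,k+1}$. We will see that this element is nonzero. For a subring $O$, write $d\sim_O\delta$ if $d=g\delta g^{-1}$ with $g$ upper unitriangular over $O$. We denote matrix units by $E_{ij}$ and basis vectors by $\be_i$.

\begin{defn}
A \emph{model} over $O$ is a strictly upper triangular matrix $\delta$, indexed by the strands on a slice, that is a direct sum of blocks of the following kinds.
\begin{itemize}
\item A \emph{single block} is $\lambda E_{w^+w^-}$, where $w$ is an eye and $\lambda\in O^\times$.
\item A \emph{double block} is supported on the four strands of two eyes joined by a crossing, and is $\mathrm{GL}_4(O)$-conjugate to $E_{12}+E_{34}$.
\end{itemize}
At most one double block is allowed. A model with none is \emph{split}.
\end{defn}

\begin{lem}\label{lem:step}
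Suppose that $d=g\delta g^{-1}\sim_O\delta$ for a model $\delta$, just before a singularity on strands $k,k+1$.
\begin{enumerate}
\item At the left cusp of $w$, we have $d'\sim_O\delta\oplus E_{w^+w^-}$. At the right cusp of a single block $w$ with $b_w\in O$, we have $t_w=\delta_{w^+w^-}$, and $d'$ is equivalent to $\delta$ with this block deleted.
\item At a crossing $c$ with $a_c\in O$ and $d_{k,k+1}=0$, put $z=a_c+g_{k,k+1}$. Then $d'\sim_OP(z)\delta P(z)^{-1}$, through a matrix whose $(k,k+1)$ entry is zero.
\item If the two strands of $c$ lie in different blocks, then $d_{k,k+1}=0$. If also $z\in O^\times$, then $d'\sim_O\Delta\delta\Delta^{-1}$, where $\Delta$ is diagonal with entries $z^{-1},z$ in positions $k,k+1$ and $1$ elsewhere.
\end{enumerate}
\end{lem}

\begin{proof}
Unitriangular conjugation preserves superdiagonal entries. This gives the value of $t_w$ in (1) and the first claim of (3).

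(1) The left cusp is clear. At a right cusp, $d'$ is the differential induced on the quotient by the span of $\mathbf y=\be_{k+1}+b_w\be_k$ and $d\mathbf y$. In this quotient, $\be_k$ and $\be_{k+1}$ are combinations of the $\be_i$ with $i<k$. Hence the vectors $g\be_j$ with $j\neq k,k+1$, which span a subcomplex, map to a unitriangular basis of the quotient.

(2) Write $g=g_0(1+g_{k,k+1}E_{k,k+1})$. Then $P(a_c)g=g'P(z)$ with $g'=P(a_c)g_0P(a_c)^{-1}$. Like $g_0$, the matrix $g'$ is unitriangular with zero $(k,k+1)$ entry.

(3) We have $P(z)=(1+z^{-1}E_{k,k+1})\,\Delta\,(1+z^{-1}E_{k+1,k})$. It suffices to find a matrix $Z=E_{k+1,k}+Y$ commuting with $\delta$, where $Y$ is strictly upper triangular and lies in the same off-diagonal block as $E_{k+1,k}$. Indeed, then $1+z^{-1}E_{k+1,k}=(1+z^{-1}Y)(1+z^{-1}Z)$, and the last factor acts trivially on $\delta$.

Let $w$ be a single block at $c$, with coefficient $\lambda$, and let $C$ be the other block. The eyes of a double block are joined by a crossing, so $w$ encloses all of $C$ or none of it. Reflecting the front vertically and the matrices in the antidiagonal, we may assume that $c$ lies on $w^+$.

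If $w$ does not enclose $C$, then $w^+=k+1$, and we take
\[
Z=\lambda^{-1}(\delta E_{w^-k}+E_{w^-k}\delta)=E_{k+1,k}+\lambda^{-1}\sum_{j\in C}\delta_{kj}E_{w^-j}.
\]
It commutes with $\delta$ because $\delta^2=0$, and every strand $j$ that occurs lies below $w^-$.

If $w$ encloses $C$, then $w^+=k$ and $k+1$ is the top strand of $C$. Thus $\be_{k+1}$ is a cycle, and so it equals $\delta\sum_{j\in C}\gamma_j\be_j$ for some $\gamma_j\in O$. We take $Z=E_{k+1,k}+\lambda\sum_{j\in C}\gamma_jE_{jw^-}$.
\end{proof}

\begin{lem}\label{lem:split}
Let $\delta$ be a model, and let $v$ be an eye that encloses no other eye of its block.
\begin{enumerate}
\item If $\delta$ is equivalent to a split model $\delta'$ over some larger ring, then $\delta_{v^+v^-}=\delta'_{v^+v^-}$.
\item If $v$ belongs to the double block and $\delta_{v^+v^-}\in O^\times$, then $\delta$ is equivalent over $O$ to a split model.
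\end{enumerate}
\end{lem}

\begin{proof}
For (1), compare the $(v^+,v^-)$ entries of $g\delta=\delta'g$.

For (2), restrict to the double block $\{u,v\}$. The vectors $\delta\be_{v^-}/\delta_{v^+v^-}$ and $\be_{v^-}$ span a subcomplex. The common kernel of $\be_{v^+}^*$ and $\be_{v^+}^*\delta$ is a complementary subcomplex. These two vectors and the projections of $\be_{u^\pm}$ to the complement form a unitriangular basis. The resulting coefficient of $u$ is a unit because the block is acyclic.
\end{proof}

Apply Lemma \ref{lem:step} from left to right with split models, enlarging $O$ at each step. At a crossing $e$ we denote the parameter $z$ by $s_e$ and adjoin $s_e^{\pm1}$. By induction, $s_e+a_e$ is a polynomial in the earlier $s_c^{\pm1}$ and $b_v$, so the $s_e$ are algebraically independent. The coefficient of an eye $v$ on the slice $x$ is
\begin{equation}\label{eq:lambda}
\lambda_v(x)=\prod_{e\text{ on }v,\ e\text{ left of }x}s_e^{\sigma_v(e)}.
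\end{equation}
Its final value is $t_v$, which is therefore nonzero. Moreover, every $\partial a_e$ becomes zero.

\subsection{Augmentations up to homotopy}

\begin{prop}\label{prop:variety}
The locus $X=\{b_v=0\text{ for all }v\}$ in $\wAug(\La)$ is the complement of a hypersurface in the space $\F^N$ with coordinates $a_e$. It meets each homotopy class exactly once, so $\Aug(\La)=X$. The map $(\pi,b)\colon\wAug(\La)\to X\times\F^V$ is an isomorphism.
\end{prop}

\begin{proof}
Consider the subalgebra generated by everything to the left of a slice. Its quotient by the ideal $I$ generated by commutators and the $\partial b_v$ is an iterated localization of a polynomial ring in the $a$'s and $b$'s. The computation above thus shows that $\partial a_e\in I$ for the slice just before $e$. Hence $\F[\wAug(\La)]$ is a localization of $\F[a,b]$. The same computation with $b=0$ shows that $\F[X]$ is a localization of $\F[a]$.

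Let $h$ be a homotopy between augmentations $\e_1,\e_2$ that agree on the $b_v$. They agree on the $t_v$, since $\partial t_v=0$. Suppose that they agree to the left of $e$. On that subalgebra $h$ is an $\e_1$-derivation killing commutators and the $\partial b_v$, so $h(I)=0$. Thus $\e_1(a_e)+\e_2(a_e)=h(\partial a_e)=0$. By induction, $\e_1=\e_2$.

Conversely, given $\e_1$ and $\beta\in\F^V$, define $h$ and $\e_2$ from left to right by
\begin{gather*}
h(a_e)=h(b_v)=0,\qquad h(t_v)=\e_1(b_v)+\beta_v+h(\partial b_v+t_v),\\
\e_2(a_e)=\e_1(a_e)+h(\partial a_e),\qquad \e_2(b_v)=\beta_v,\qquad \e_2(t_v)=\e_1(t_v).
\end{gather*}
Inductively, $\e_1+\e_2=h\partial$ and hence $\e_2\partial=0$. Since $\e_2$ is a regular function of $(\e_1,\beta)$, both $(\pi,b)$ and its inverse are morphisms.
\end{proof}

\subsection{Zeros and poles of the parameters}
From now on we set $b=0$ and write $R=\F[X]=\F[a,t^{\pm1}]$ and $K_e=\F(a_c:c<e)$. Since $s_e\in a_e+K_e$, the numerator of $s_e$ has a unique irreducible factor $p_e$ involving $a_e$. Let $\nu_e$ be its valuation and $O_e$ its local ring.

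Let $e$ be a mutable crossing joining $u$ and $v$. For $w\in\{u,v\}$, let $I_w(e)$ be the set of crossings on the open arc of $w$ from $e$ to $e^+$ that avoids the right cusp. Put
\begin{equation}\label{eq:y}
m_e=\prod_{w\in\{u,v\}}\ \prod_{c\in I_w(e)}s_c^{\sigma_w(e)\sigma_w(c)},\qquad y_e=m_es_es_{e^+}.
\end{equation}

\begin{prop}\label{prop:valuations}
\leavevmode
\begin{enumerate}
\item Every $s_c$ is a unit at each irreducible polynomial other than $p_1,\dots,p_N$.
\item If $e$ is frozen, then $p_e\in R^\times$.
\item If $e$ is mutable, then $\nu_e(s_e)=1$, $\nu_e(s_{e^+})=-1$, and $\nu_e(s_c)=0$ for all other $c$. Moreover,
\begin{equation}\label{eq:binomial}
1+y_e=m_es_ez_e\quad\text{with }z_e\in O_e^\times,
\end{equation}
and the residues of the $s_c$ with $c\ne e,e^+$ are algebraically independent.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s_e$ be the first parameter that is not a unit at an irreducible polynomial $p$. Then $s_e+a_e$ is regular at $p$, so $s_e$ vanishes along $p$. This is impossible if $p\in K_e$, so $p=p_e$. This proves (1).

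Now fix $e$, joining $u$ and $v$, where $v$ does not enclose $u$. We have $K_e\subset O_e$, the element $s_e$ is a uniformizer, and the residue field is $\F(a_c:c\ne e)$. We apply Lemma \ref{lem:step} again, using the ring $O_e\cap K_c$ before each crossing $c$. The parameter $z$ at $c\ne e$ then lies in $a_c+(O_e\cap K_c)$. These parameters are therefore units with algebraically independent residues.

At $e$ we use only part (2) of the lemma, which merges $u$ and $v$ into a double block. Parts (1) and (3) then apply until we reach $e^+$ or the right cusp of $u$ or $v$. Each crossing $c$ on the way meets a single block and multiplies its coefficient by $z^{\pm1}$. By Lemma \ref{lem:split}(1) and \eqref{eq:lambda}, we have $z=s_c$ there.

If $e$ is frozen, it follows that $\nu_e(t_w)=\pm1$, where $w$ is the first of $u,v$ to end. So $R\not\subset O_e$. Since $R$ is a localization of $\F[a]$, this proves (2).

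Let $e$ be mutable. By symmetry, we may assume that it joins $v^+$ to a strand $j$ of $u$. Let $\lambda_u,\lambda_v$ be the coefficients just before $e$. Just after $e$, the double block has
\[
\delta_{jv^-}=\lambda_v,\qquad\delta_{v^+v^-}=s_e\lambda_v,\qquad\text{and}\qquad\delta_{v^+u^-}=\lambda_u\ \text{ if $u$ encloses $v$}.
\]
Between $e$ and $e^+$ the block is conjugated by a diagonal matrix $\Delta$. Its entries are $\Delta_{w^\pm}=\prod s_c^{\pm\sigma_w(c)}$, with the product over the intervening crossings on $w^\pm$. Let $\delta$ now denote the block just before $e^+$, and let $z_e$ be the parameter $z$ at $e^+$. This crossing replaces $\delta_{v^+v^-}$ by $z_e\delta_{v^+v^-}+\rho$, where
\[
\rho=\begin{cases}
\delta_{jv^-}=\lambda_v\Delta_j/\Delta_{v^-}&\text{if $e^+$ lies on $v^+$},\\
\delta_{v^+u^-}=\lambda_u\Delta_{v^+}/\Delta_{u^-}&\text{if $e^+$ lies on $v^-$}.
\end{cases}
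\]
The second case occurs only when $u$ encloses $v$. By \eqref{eq:y}, the monomial $m_e$ equals $\Delta_{v^+}/\Delta_j$ in the first case and $\lambda_v\Delta_{u^-}/(\lambda_u\Delta_{v^-})$ in the second. In both cases, $\delta_{v^+v^-}=m_es_e\rho$.

By Lemma \ref{lem:split}(1), the crossing $e^+$ multiplies the entry $\delta_{v^+v^-}$ by $s_{e^+}$. Hence
\[
s_{e^+}=z_e+(m_es_e)^{-1},
\]
which gives \eqref{eq:binomial} and $\nu_e(s_{e^+})=-1$. The new entry $\rho(1+m_es_ez_e)$ is a unit, so the model splits over our ring by Lemma \ref{lem:split}(2). At every later crossing $c$, we again find that $s_c=z$ is a unit.
\end{proof}

\section{Background on Cluster Varieties}

In this section we recall the facts about cluster algebras that we need. We then describe an invariant of a variety that can be computed in any of its cluster charts.

\subsection{Seeds and finite type}
A \emph{seed} consists of independent variables $x_1,\dots,x_N$, some of which are \emph{mutable}, and an integer matrix $B=(B_{ij})$ with one row for each mutable index. The mutable square part of $B$ must be skew-symmetrizable. In characteristic $2$ we also require the rows to be nonzero. Put $y_i=\prod_jx_j^{B_{ij}}=M_i^+/M_i^-$, with $M_i^\pm$ coprime monomials. Mutation at $i$ replaces $x_i$ by $x_i'=(M_i^++M_i^-)/x_i$.

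The \emph{cluster algebra} $\mathscr A$ is generated over $\F$ by all cluster variables and the inverses of the frozen ones. The \emph{upper cluster algebra} $\mathscr U$ is the intersection of the Laurent rings of all seeds, and $\mathscr A\subseteq\mathscr U$ \cite{FZ1}. As in \cite{CHW}, a \emph{cluster variety} is an affine variety covered up to codimension two by the tori of the seeds, called \emph{cluster charts}, with coordinate ring $\mathscr U$. A seed is \emph{really full-rank} if the columns of $B$ span the integer lattice.

A \emph{cluster monomial} is a monomial in one cluster, with negative powers of frozen variables allowed. For a skew-symmetric seed of finite type and full rank, the following facts hold.
\begin{enumerate}
\item[(C1)] The cluster monomials span $\mathscr A$. This is true over $\Z$ \cite{GHKK}.
\item[(C2)] In any seed, each cluster monomial has the form $x^gF(y)$, where $F$ is a polynomial with constant term $1$. Distinct cluster monomials have distinct exponents $g$ \cite{FZ4,DWZ}.
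\item[(C3)] If real numbers are attached to the $y_i$ of all seeds and obey the tropicalized mutation rule, then in some seed they are all nonnegative. This is the completeness of the cluster complex \cite{FG09}.
\end{enumerate}

\subsection{Example: signed words}\label{sub:words}
Let $\Gamma$ be a graph. Consider a word in its vertices, with letters numbered $1,\dots,N$ and given signs $o(e)=\pm1$. Let $e^+$ be the next letter with the same vertex as $e$, or $\infty$ if there is none. Define a skew-symmetric matrix by setting, for $e<f$,
\begin{equation}\label{eq:word}
\widehat B_{ef}=\begin{cases}
o(f)&\text{if }f=e^+,\\
-o(f)&\text{if their vertices are adjacent, }f<e^+<f^+\text{ and }o(f)=o(e^+),\\
-o(f)&\text{if their vertices are adjacent, }f^+<e^+\text{ and }o(f)\ne o(f^+),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This is the matrix of \cite[\S2]{BFZ} without its left frozen vertices. It describes the double Bott--Samelson cells with Dynkin diagram $\Gamma$ \cite{SW}.

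The matrix does not depend on $o(1)$. Exchanging two consecutive letters of opposite signs only relabels it if their vertices differ. If their vertices agree, the exchange is the mutation at the first of the two. See \cite{FG06} or \cite[\S3]{SW}.

\subsection{Unramified symbols}
For a field $E\supseteq\F$, let $\K(E)$ be the exterior algebra of $(E^\times/\F^\times)\otimes\Q$ modulo the elements $f\wedge(1-f)$. This is rational Milnor $K$-theory modulo constants. A valuation $\nu\colon E^\times\to G$ that is trivial on $\F$ induces a ring map $\K(E)\to\bigwedge G_\Q$, because $\nu(f)$ and $\nu(1-f)$ are linearly dependent. Applying this to an extension of a lexicographic monomial valuation gives the following.
\begin{enumerate}
\item[(K1)] The exterior algebra on algebraically independent elements of $E$ injects into $\K(E)$.
\end{enumerate}

Each prime divisor $Z$ of a normal variety $Y$ has a residue map $\K(\F(Y))\to\K(\F(Z))$. If the $f_i$ are units along $Z$, it sends $f\wedge f_1\wedge\dots\wedge f_r$ to $\ord_Z(f)\,f_1|_Z\wedge\dots\wedge f_r|_Z$. Let $H(Y)$ be the space of classes all of whose residues vanish. Milnor's split exact sequence for a rational function field \cite[Theorem 2.3]{Mi}, applied one variable at a time, gives the following.
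\begin{enumerate}
\item[(K2)] If $T$ is a torus and $M$ is its character lattice tensored with $\Q$, then $H(T\times\F^k)=\bigwedge M$.
\end{enumerate}

\begin{defn}
A \emph{binomial chart} of $Y$ is an open torus with coordinates $x_1,\dots,x_N$ and the following properties. The prime divisors $Z_i$ in its complement are indexed by a subset of the coordinates, with $\ord_{Z_i}(x_j)=\delta_{ij}$. On each $Z_i$, some nontrivial Laurent monomial $y_i$ not involving $x_i$ equals $1$.
\end{defn}

Let $M$ be the $\Q$-span of the $x_j$. We write $\iota_i$ for contraction with $\ord_{Z_i}$ on $\bigwedge M$, and $\vol=x_1\wedge\dots\wedge x_N$.

\begin{lem}\label{lem:H}
For a binomial chart, $H(Y)\subseteq\bigwedge M$. A class $\phi\in\bigwedge M$ lies in $H(Y)$ if $y_i\wedge\iota_i\phi=0$ for all $i$. In particular, $\vol\in H(Y)$. The condition is also necessary if, for each $i$, the $x_j$ with $j\ne i$ generate a field of transcendence degree $N-2$ on $Z_i$.
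\end{lem}

\begin{proof}
The inclusion is (K2). Let $M_i$ be the span of the $x_j$ with $j\neq i$. The residue of $\phi$ along $Z_i$ is the image of $\iota_i\phi$ under
\[
\textstyle\bigwedge M_i\longrightarrow\bigwedge(M_i/y_i)\longrightarrow\K(\F(Z_i)).
\]
The first map has the same kernel as multiplication by $y_i$. Under the last hypothesis, the second is injective by (K1).
\end{proof}

\begin{lem}\label{lem:clusterchart}
Suppose that $Y$ is affine, that $\F[Y]$ is factorial, and that $\mathscr A\subseteq\F[Y]\subseteq\mathscr U$. Then every seed is a binomial chart, its mutable variables are pairwise non-associate primes, and the units of $\F[Y]$ are the scalar multiples of frozen Laurent monomials.
\end{lem}

\begin{proof}
Inverting a cluster turns $\F[Y]$ into its Laurent ring. So the units, and all factors of the $x_i$, are Laurent monomials. A Laurent monomial in $\F[Y]$ is also Laurent in the adjacent seeds, so its mutable exponents are nonnegative. This determines the units and shows that the mutable $x_i$ are irreducible and non-associate. The exchange relation gives $y_i=1$ on $\{x_i=0\}$.
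\end{proof}

\section{Cluster Structure on the Ungraded Augmentation Variety}

In this section we prove Theorem \ref{thm:main}. We first attach a binomial chart to every adequate front. We then show that it defines a cluster structure in the coherent case, and that no cluster structure exists otherwise.

\subsection{Initial cluster seed}
Let $A_e$ be the product of the $s_c$ over all $c\le e$ in the class of $e$. Thus $s_e=A_e/A_{e^-}$, with $A_{e^-}=1$ if $e^-$ does not exist.

By Proposition \ref{prop:valuations} and \eqref{eq:lambda}, the ring $R$ is obtained from $\F[a]$ by inverting exactly the frozen $p_e$. Moreover, $\nu_f(A_e)=\delta_{ef}$ for mutable $f$. Hence $A_e$ is a unit of $R$ when $e$ is frozen, and it generates the prime $p_eR$ when $e$ is mutable.

The $a_e$ and $t_v^{\pm1}$ are Laurent polynomials in the $A_f$, so $T_0=\{\prod_eA_e\ne0\}$ is a torus with coordinates $A_e$. By Proposition \ref{prop:valuations}(3), it is a binomial chart with the monomials $y_e$ of \eqref{eq:y}, and it satisfies the last hypothesis of Lemma \ref{lem:H}.

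Write $y_e=\prod_fA_f^{B_{ef}}$. Then $B_{ef}$ is the exponent of $s_f$ in $y_e$ minus that of $s_{f^+}$. In particular,
\begin{equation}\label{eq:rank}
B_{ee}=0,\qquad B_{ee^+}=1,\qquad B_{ef}=0\ \text{ for }f>e^+.
\end{equation}
Set $\eta_v(e)=1$ if $e$ lies on $v^-$ and $\eta_v(e)=-1$ if it lies on $v^+$.

\begin{lem}\label{lem:B}
Let $e<f$ be mutable. If they have no eye in common, then $B_{ef}=B_{fe}=0$. If $v$ is a common eye, then
\[
B_{ef}=\kappa\,\eta_v(e^+)\eta_v(f),\qquad B_{fe}=-\kappa\,\eta_v(f^+)\eta_v(f).
\]
Here $\kappa=1$ if $f=e^+$, and $\kappa=-1$ if the classes differ and the pairs $\{e,e^+\}$ and $\{f,f^+\}$ alternate around $v$. Otherwise $\kappa=0$. The pairs alternate exactly when
\[
\text{\rm(i) }f<e^+<f^+\text{ and }\eta_v(f)=\eta_v(e^+),\qquad\text{or}\qquad\text{\rm(ii) }f^+<e^+\text{ and }\eta_v(f)\ne\eta_v(f^+).
\]
Two classes are interlaced if and only if they contain crossings with $\kappa=-1$.
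\end{lem}

\begin{proof}
The first claim is clear from \eqref{eq:y}. A crossing $c$ on $v$ lies in $I_v(e)$ exactly when
\[
e<c<e^+\text{ and }\eta_v(c)=\eta_v(e^+),\qquad\text{or}\qquad c<e\text{ and }\eta_v(e)\ne\eta_v(e^+).
\]
For $c$ in the class of $e$, the exponent of $s_c$ in $y_e$ is therefore $1-\eta_v(e)\eta_v(e^+)$ if $c<e$. It is $1$ if $c\in\{e,e^+\}$ and $0$ if $c>e^+$. This proves the formulas within a class.

For different classes, $B_{ef}=\sigma_v(e)\sigma_v(f)\bigl([f\in I_v(e)]-[f^+\in I_v(e)]\bigr)$, where brackets denote indicators, and similarly for $B_{fe}$. Both vanish unless the pairs alternate, which by the description of $I_v(e)$ means (i) or (ii). In that case planarity gives $\sigma_v(e)\sigma_v(f)=-1$.

In case (i), $I_v(e)$ contains $f$. The set $I_v(f)$ contains $e^+$ if $\eta_v(f)=\eta_v(f^+)$, and it contains $e$ otherwise. In case (ii), $I_v(f)$ contains $e$, and $I_v(e)$ contains whichever of $f,f^+$ is on the strand of $e^+$. The formulas follow.

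Finally, suppose that no pair $\{e,e^+\}$ of one class separates a pair $\{f,f^+\}$ of another. Then $\{e,e^+\}$ separates no two crossings $f,f'$ of the second class. So $\{f,f'\}$ never separates $e$ from $e^+$, and hence it separates no two crossings of the first class.
\end{proof}

\begin{thm}\label{thm:coherent}
Suppose that the front is coherent, and fix compatible directions. Put $o(e)=1$ if the strands at $e$ point right and $o(e)=-1$ otherwise. Then the variables $A_e$ and the matrix $(o(e^+)B_{ef})$ form a really full-rank seed. Its mutable part is given by \eqref{eq:word}, for the word of classes read from left to right. We have $R=\mathscr A=\mathscr U$, and $X$ is a cluster variety.
\end{thm}

\begin{proof}
The sign $o(e)\eta_v(e)$ records the orientation that the class of $e$ gives to $v$. It is constant on a class, and it agrees for classes interlaced at $v$. So Lemma \ref{lem:B} turns into \eqref{eq:word}. The seed is really full-rank by \eqref{eq:rank}.

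Changing the sign of a row does not change its exchange binomial. Hence \eqref{eq:binomial} gives $\nu_e(A_e')=0$, and the Laurent ring of the seed mutated at $e$ lies in $O_e$. Therefore
\[
\mathscr A\subseteq\mathscr U\subseteq\F[T_0]\cap\bigcap_{e\text{ mutable}}O_e=R.
\]
It remains to prove $R\subseteq\mathscr A$. All cluster tori are then open in $X$, and the one adjacent to $T_0$ at $e$ meets $\{A_e=0\}$, so they cover $X$ up to codimension two.

We show by induction on $n$ that $R\cap K_n\subseteq\mathscr A$. The ring $R\cap K_{n+1}$ is generated over $R\cap K_n$ by $a_n$ and, if $n$ is frozen, by $A_n^{-1}$. It thus suffices to find a cluster variable of the form $\alpha a_n+\beta$, where $\alpha$ is a frozen monomial and $\alpha,\beta\in K_n$. Indeed, $\beta$ then lies in $R\cap K_n\subseteq\mathscr A$.

We use the moves of Section \ref{sub:words} on the first $n$ letters. They mutate only at indices $e$ with $e^+\le n$. By \eqref{eq:rank}, the rows of these indices involve only the columns $f\le n$, and this persists under such mutations. These rows agree with \eqref{eq:word} except possibly in frozen columns $f<n$, which only contribute frozen monomials in $K_n$.

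First give all letters before $n$ the sign $-o(n)$. To do so, repeatedly move the leftmost letter of the wrong sign to the front and change its sign. These mutations have $e^+<n$, so they create variables in $K_n$ and leave $A_{n^-}$ and $A_n$ unchanged.

Let $x_1,\dots,x_j$ be the current variables in the class of $n$, ending with $x_{j-1}=A_{n^-}$ and $x_j=A_n$. Put $x_0=1$ and $x_j'=x_j$. Now move the letter $n$ to the front. This mutates at $x_{j-1},\dots,x_1$ in turn. By \eqref{eq:word}, the exchange relations are
\[
x_ix_i'=\alpha_i\,x_{i-1}x_{i+1}'+\beta_i,
\]
where $\alpha_i,\beta_i\in K_n$ and $\alpha_i$ is a frozen monomial. Thus $x_i'/x_{i-1}\in\alpha_i\,x_{i+1}'/x_i+K_n$. Since $x_j'/x_{j-1}=s_n\in a_n+K_n$, the variable $x_1'$ has the required form.
\end{proof}

\subsection{Incoherent fronts}

\begin{thm}\label{thm:incoherent}
Let $Y=X\times(\F^\times)^r$ with $r\ge0$. If $\F[Y]$ is isomorphic to the cluster algebra or the upper cluster algebra of some skew-symmetrizable seed, then the front is coherent.
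\end{thm}

\begin{proof}
The ring $\F[Y]$ is factorial, so by Lemma \ref{lem:clusterchart} the seed is a binomial chart. Denote its data by $M',y_i',\iota_i',\vol'$. Denote those of the chart $T_0\times(\F^\times)^r$ by $M,y_e,\iota_e,\vol$.

Let $\nu\colon\F(Y)^\times\to M$ be a lexicographic monomial valuation. It induces the identity on $\bigwedge M\supseteq H(Y)$. As $\vol'$ is a nonzero element of $H(Y)$, the map $\nu\colon M'\to M$ is an isomorphism. We use it to identify $M'$ with $M$. This matches the two copies of $H(Y)$.

By skew-symmetrizability, there is $\omega\in\bigwedge^2M'$ with $\iota_i'\omega=d_iy_i'$ and $d_i\ne0$ for all mutable $i$. Lemma \ref{lem:H} gives $\omega\in H(Y)$. Applying the same lemma to the other chart gives $\iota_e\omega=\mu_ey_e$ with $\mu_e\in\Q$. Contracting once more, we find
\begin{equation}\label{eq:mu}
\mu_eB_{ef}=-\mu_fB_{fe}\qquad\text{for all mutable }e,f.
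\end{equation}

Suppose that $\mu_e=0$. Then $\iota_ey_i'=-d_i^{-1}\iota_i'\iota_e\omega=0$ for all $i$. Since also $\iota_i'y_i'=0$, we get
\[
y_i'\wedge\iota_i'\iota_e\vol=\iota_i'\iota_e(y_i'\wedge\vol)=0.
\]
So $\iota_e\vol\in H(Y)$. For every mutable $f$, it follows that $0=y_f\wedge\iota_f\iota_e\vol=-B_{fe}\,\iota_f\vol$. Hence $B_{fe}=0$, and $B_{ef}=0$ by Lemma \ref{lem:B}. We may therefore reset $\mu_e=1$ without affecting \eqref{eq:mu}.

All $\mu_e$ are now nonzero. By \eqref{eq:mu} and Lemma \ref{lem:B}, we have $\mu_e\eta_v(e^+)=\mu_f\eta_v(f^+)$ whenever $\kappa\ne0$. Direct the class of $e$ so that the strands at $e^+$ point right exactly when $\mu_e>0$. Then $v$ is oriented counterclockwise exactly when $\mu_e\eta_v(e^+)>0$. The case $\kappa=1$ shows that this direction depends only on the class. The case $\kappa=-1$ shows that interlaced classes agree.
\end{proof}

\begin{exmp}\label{ex:cable}
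Open three pairs of nested eyes $u\supset u'$, $v\supset v'$ and $w\supset w'$, from top to bottom. Write $k$ for a crossing of strands $k,k+1$. Draw the crossings $4,3,5,4,8,7,9,8$ and close $v'$ and $v$. Then draw $4,3,5,4$ and close the remaining eyes.

The classes $uv$, $vv'$, $vw$, $ww'$, $uw$, $uu'$ form a cycle in $\Gamma$. Compatible directions would give the three eyes $u,v,w$ pairwise opposite orientations, so the front is not coherent. It is the blackboard $2$-parallel of the three-crossing diagram of the left-handed trefoil. One more crossing between $u$ and $u'$ gives an incoherent front of its $(2,-5)$-cable. This knot is fillable by Proposition \ref{prop:initial} below.
\end{exmp}

\section{Exact Lagrangian Fillings and Cluster Charts}

In this section we prove Theorems \ref{thm:main2} and \ref{thm:main3}. We first classify open tori in finite type. This lets us recognize the chart of a filling without computing its cobordism maps.

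\subsection{Open tori}
The first lemma is a version of the cancellation theorem of Iitaka and Fujita \cite{IF} that is valid in characteristic $2$.

\begin{lem}\label{lem:cancel}
Let $Y$ be a factorial affine variety with a binomial chart, and let $T$ be a torus of the same dimension. Every open embedding $T\times\F^k\to Y\times\F^k$ covers an open embedding $\psi\colon T\to Y$ and has image $\psi(T)\times\F^k$.
\end{lem}

\begin{proof}
Identify the function fields of the two products. The class $\vol$ of $Y$ lies in $H(Y\times\F^k)$, and hence in $H(T\times\F^k)$. By (K1) and (K2), it is a nonzero multiple of the top class of $T$. So $m\wedge\vol=0$ for each character $m$ of $T$. By (K1), $m$ is algebraic over $\F(Y)$, and therefore it lies in $\F(Y)$. The symmetric argument gives $\F(T)=\F(Y)$.

The image is affine, so its complement is a hypersurface $\{f=0\}$. Being a unit on $T\times\F^k$, the function $f$ lies in $\F(T)=\F(Y)$, and so in $\F[Y]$. Intersecting the coordinate ring of the image with this common field gives $\F[T]=\F[Y][f^{-1}]$.
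\end{proof}

\begin{thm}\label{thm:tori}
Let $Y$ be a factorial affine variety with $\F[Y]=\mathscr A$, for a skew-symmetric seed of finite type and full rank. Let $T$ be a torus with $\dim T=\dim Y$. Then the image of every injective morphism $\psi\colon T\to Y$ is a cluster chart.
\end{thm}

\begin{proof}
The extension $\F(T)/\F(Y)$ is finite and purely inseparable. By Zariski's main theorem, $T$ is open in the normalization of $Y$ in $\F(T)$, which maps homeomorphically onto $Y$. Since $T$ is affine and $Y$ is factorial, $\psi(T)=\{f\ne0\}$ for some $f\in\F[Y]$. On $T$, the function $f$ is a scalar multiple of a character.

Every prime divisor of $T$ dominates one of $Y$, so $\psi^*$ maps $H(Y)$ into $H(T)$. The class $\vol$ of each seed thus pulls back to a nonzero multiple of the top class of $T$.

Choose an injective homomorphism from the character lattice of $T$ to $\R$, and let $\nu$ be the resulting monomial valuation of $\F(T)$. Applying $\nu$ to $\vol$ shows that its values on any cluster are linearly independent over $\Q$. In particular, $\nu(y_i)\ne0$ and $\nu(1+y_i)=\min(0,\nu(y_i))$ in every seed. So the numbers $\nu(y_i)$ obey the tropical mutation rule. By (C3), they are all positive in some seed. By (C2), distinct cluster monomials then have distinct values under $\nu$.

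Expand $f$ in cluster monomials using (C1), and fix one, say $\theta$, that occurs. The previous paragraph gives $\nu(\theta/f)\ge0$ for every such $\nu$. But $\theta/f$ is a Laurent polynomial on $T$, so it must be constant. Thus $\psi(T)=\{\theta\ne0\}$.

A power of each character of $T$ is a unit on $\psi(T)$, so the units of $\psi(T)$ have rank at least $\dim Y$ modulo constants. By Lemma \ref{lem:clusterchart}, $\theta$ must involve every mutable variable of its cluster.
\end{proof}

\subsection{Charts of fillings}

\begin{thm}\label{thm:fillings}
Let $\La$ have an adequate front with $N$ crossings and $V$ eyes.
\begin{enumerate}
\item If $L$ is a decomposable filling, then $\chi(L)=V-N$ and $\pi\e_L\colon T_L\to X$ is an open embedding.
\item If the front is coherent of finite type, then $C(L)$ is a cluster chart for every decomposable $L$. If the front is also a positive knot diagram, the same holds for every orientable exact filling.
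\end{enumerate}
Moreover, every decomposable filling of $\La[n_1,\dots,n_k]$ induces a cluster chart of the cluster structure in \cite{CHW}.
\end{thm}

\begin{proof}
(1) Suppose that $L$ uses $p$ pinches and $m$ disks, so that $\dim T_L=V+p-m$. Consider the number $2\dim\wAug-\#\{\text{Reeb chords}\}$. By Proposition \ref{prop:variety}, it equals $N+V$ for $\La$. All the intermediate varieties are nonempty and irreducible. So by (F1) and (F2), this number is unchanged by isotopies and grows by one at each pinch. By (F3), its final value is $2\dim T_L+m$. Hence
\[
2\dim T_L+m=N+V+p,
\]
which gives $\dim T_L=N$ and $\chi(L)=V-N$. Since $\e_L$ is stably open, Lemma \ref{lem:cancel} shows that $\pi\e_L$ is an open embedding.

(2) The first claim follows from (1) and Theorem \ref{thm:tori}. Now let $L$ be an orientable filling of a positive knot diagram. Then $-\chi(L)=\mathrm{tb}(\La)=N-V$ by \cite[Theorem 1.3]{Cha}, so $\dim T_L=N$. The augmentations induced by $L$ are $\Z/2$-graded. They therefore kill the odd generators $b_v$, and $\e_L$ maps into $X$.

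Gao and Rutherford \cite[Proposition 1.2]{GR} prove that $\e_L$ is injective for any orientable exact filling of a knot with one base point. Further base points multiply the source and the target by the same torus. So Theorem \ref{thm:tori} applies.

Finally, the front of $\La[n_1]$ is adequate, so let $k\ge2$ and $n=\sum n_i$. The link $\La[n_1,\dots,n_k]$ has $n+2$ Reeb chords and two base points. By \cite[Proposition 3.19 and its proof]{CHW}, we have $\wAug=\Aug\times\F^{k+1}$, where $\Aug$ has dimension $N=n-2k+2$. The variety $\Aug$ is a product of nonvanishing loci of continuants, so it is factorial. It is a full-rank cluster variety of finite type by \cite[Theorem 5.1, Corollary 5.3]{CHW}. Since $2(N+k+1)-(n+2)=N+2$, the arguments above apply with $V=2$.
\end{proof}

\begin{prop}\label{prop:initial}
Every adequate front has a decomposable filling with chart $T_0$.
\end{prop}

\begin{proof}
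We induct on $N$; for $N=0$ the link is a standard unlink. Let the last crossing join $u$ and $v$, where $v$ does not enclose $u$, and take a slice just before it. Working to the right of this slice, retract all eyes inside $v$ so that they end before the crossing. Then pinch $v$ just before the crossing, and remove the resulting kink by a Reidemeister I move, as in \cite{HS,CCPRSY}.

The new front is adequate and has $N-1$ crossings. By induction it has a filling that induces its own torus $T_0$, and we extend this to a filling $L$ of $\La$. By locality, the cobordism fixes the generators to the left of the slice. For $e<N$, the function $A_e\circ\pi$ depends only on these generators and is the same for both fronts. Since $A_N$ is a unit, we get $C(L)\subseteq T_0$. A proper affine open subset of $T_0$ has a unit group of larger rank, so the open torus $C(L)$ equals $T_0$.
\end{proof}

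\subsection{Alternating links}

\begin{thm}\label{thm:alternating}
Let $\La$ have an adequate front without nested eyes, with classes of sizes $m_1,\dots,m_r$. Then $X$ has cluster type $\prod_iA_{m_i-1}$, and the charts of the decomposable fillings are exactly its $\prod_iC_{m_i}$ cluster charts.
\end{thm}

\begin{proof}
No two classes are interlaced, and all crossings of a class lie on the same two strands. By Theorem \ref{thm:coherent}, a class of size $m$ contributes a linearly oriented quiver of type $A_{m-1}$. Its $C_m$ clusters are the triangulations of a polygon with vertices $\infty,0,1,\dots,m$ \cite{FZ2}. The initial cluster is the fan at $\infty$, and the variables $A_e'$ are the diagonals $(i-1,i+1)$ with $0<i<m$. Any other triangulation contains a diagonal avoiding $\infty$, and a shortest such diagonal is some $A_e'$. Distinct clusters give distinct charts by Lemma \ref{lem:clusterchart}.

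By Theorem \ref{thm:fillings}, it remains to realize a given cluster chart $T$. We use the following moves, each with an open set $U\subseteq X$.
\begin{enumerate}
\item[(a)] Delete an eye without crossings, by filling it with a disk. Here $U=X$.
\item[(b)] Delete an eye with one crossing, by a Reidemeister I move. Here $U=X$.
\item[(c)] Pinch an eye $w$ into two on a slice $x$ between two of its crossings. Here $U=\{\lambda_w(x)\ne0\}$.
\item[(d)] Smooth $e^+$, when $e$ and $e^+$ bound a bigon. Here $U=\{a_{e^+}\ne0\}$.
\end{enumerate}

To perform (c), push the two strands of $w$ together. This is a Reidemeister II move in the Lagrangian projection. It creates a contractible chord $p$ and a chord $q$ with $\partial q=p+d_{w^+w^-}(x)$. We pinch at $p$. By locality, the condition $p\neq0$ corresponds to $d_{w^+w^-}(x)\ne0$, and this entry equals $\lambda_w(x)$.

In (d), the chord $a_{e^+}$ is contractible, as one sees by flattening the bigon. In this situation $m_e=1$. Also $z_e=a_{e^+}$, because the entry $g_{k,k+1}$ in Lemma \ref{lem:step}(2) is zero after $e$ and is not changed by singularities on other strands. So \eqref{eq:binomial} reads $A_{e^-}+A_{e^+}=A_ea_{e^+}$, which says that $a_{e^+}=A_e'$.

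Each move yields an adequate front $\La'$ without nested eyes, with variety $X'$. After we slide the base points to right cusps, the negative end of the cobordism has augmentation variety $\wAug(\La')\times(\F^\times)^j$. Here $j=1$ in (b) and (d), and $j=0$ otherwise. The functions defining $U$ are cycles, so they are constant on homotopy classes. By (F1)--(F3), the cobordism therefore induces a stable isomorphism onto $\pi^{-1}(U)\cong U\times\F^V$.

Let $V_+$ be the number of eyes that meet a crossing. Each move decreases the pair $(3N-V_+,V)$ lexicographically, and we induct on this pair, starting from the empty link. Suppose that some move has $T\subseteq U$. Its stable isomorphism gives an open embedding of $T\times\F^k$ into $X'\times(\F^\times)^j\times\F^k$ for some $k$. By Lemma \ref{lem:cancel} and Theorem \ref{thm:tori}, the image is $T'\times(\F^\times)^j\times\F^k$ for a cluster chart $T'$ of $X'$. By induction, $T'=C(L')$ for a decomposable filling $L'$. Extending $L'$ by the move gives a filling $L$ with $C(L)\subseteq T$. Both are cluster charts, so they are equal.

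It remains to find such a move. Call a class \emph{initial} if its triangulation in $T$ is the fan at $\infty$. If all classes at some eye $w$ are initial, then every $\lambda_w(x)$ is a unit on $T$ by \eqref{eq:lambda}. One of (a), (b), (c) then applies to $w$.

Otherwise, every eye meets a class that is not initial. Among the $e$ for which $A_e'$ belongs to the cluster of $T$, choose one that minimizes the horizontal distance from $e$ to $e^+$. Consider the region bounded by $e$, $e^+$ and the two strands joining them. An eye inside it would meet a non-initial class lying strictly between $e$ and $e^+$, contradicting minimality. So the region is a bigon, and (d) applies with $T\subseteq\{A_e'\ne0\}=U$.
\end{proof}

\end{document}
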